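\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\La}{\Lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{{\mathbf R}\!\operatorname{Hom}}
\newcommand{\REnd}{{\mathbf R}\!\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Cone}{\operatorname{Cone}}
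\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\DEF}{\operatorname{DEF}}
\newcommand{\coDEF}{\operatorname{coDEF}}
\newcommand{\id}{\operatorname{id}}

\title{DG deformation theory of families of objects in derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the pro-representability theorem of Lunts and Orlov from one
object over a field to a family of objects parametrized by an
arbitrary associative ring. For a bounded family, pro-representability
is equivalent to a condition on the Kodaira--Spencer map in degrees at
most one. Under either of two finiteness conditions the deformation
functor is represented by a single DG algebra carrying a universal
family.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{}
Let $\cA$ be a DG category over a field $k$, let $E\in D(\cA)$ and put
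$\cC=\REnd(E)$. Suppose that $\cC$ has a nonnegative, connected and
locally finite model, and that $E$ has a bounded below h-projective or
h-injective model. Lunts and Orlov [LO, Theorems 14.13, 14.14] showed
that the co-deformations of $E$ over non-positive artinian DG algebras
are then classified by the dual bar construction $\hat S=(B\cC)^*$:
$$\coDEF_-(E)\simeq h_{\hat S}=1\text{-}\Hom(\hat S,\cdot).$$
The 1-morphisms here are bimodules, and no topology on $\hat S$ is
used.

Efimov, Lunts and Orlov [ELO2] imposed the hypothesis only on the
cohomology of $\cC$ and treated deformations as well. They found a
universal deformation over $\hat S$ only under an additional
assumption. Lurie [Lu3, Section 5.2] and Booth [Bo] described the full
space of deformations by Koszul duality. Booth, and Hua and Keller
[HK], also allow the residue ring $k^n$, as in the underived theory
([La], [Kaw], [BB]).

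In these theorems the residue ring is a product of copies of the
ground field, and the use of the bar construction depends on this.
They do not cover test rings such as $\bbZ/p^2$ (compare the remarks
on mixed characteristic in [WE]). Nor do they apply when the object to
be deformed is itself a family, for instance the universal family over
an affine open subset of a moduli space.

\subsection{}
We remove the restrictions on the ground ring and on the residue ring.
Let $k$ be any commutative ring, $\La$ any associative $k$-algebra,
and $E$ a family of objects of $D(\cA)$ over $\La$. We deform $E$ over
{\it thickenings} $R\to\La$. These are non-positive DG algebras
obtained from $\La$ by finitely many square-zero extensions; they need
not be split or flat over $k$. The functors $\DEF(E)$ and $\coDEF(E)$
take values in spaces. We assume that each complex $E(a)$, $a\in\cA$,
has cohomology bounded above (for co-deformations, below).

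For a $\La$-bimodule $I$ there are Kodaira--Spencer maps
$$\kappa^i:HH^i(\La,I)\to \Ext^i(E,I\otimes_{\La}E),$$
and there is a dual version for co-deformations. Call $E$ {\it simple}
if $\kappa^i$ is bijective for $i\leq 0$ and injective for $i=1$. We
prove the following.

a) The (co-)deformation functor of $E$ is pro-representable {\it if
and only if} $E$ is simple (Theorem \ref{main}). No finiteness is
required of $\La$, $\cA$ or $E$.

b) Suppose in addition that $I\mapsto\Ext^*(E,I\otimes_\La E)$ is
represented by a complex of bimodules which is pseudo-coherent on the
right. Then the functor is $h_{\hat S}$ for a single DG algebra
$\hat S$, and there is a universal (co-)deformation over $\hat S$
(Theorem \ref{complete}, which includes a converse). For one object
with semisimple endomorphism ring $\La$ we get
$\hat S^0=\REnd_{\cC}(\La)$ (Corollary \ref{object}). This contains
the theorem of [LO], and it supplies the universal deformation without
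the additional assumption of [ELO2].

c) If $E$ is simple and the complexes $E(a)$ are pseudo-coherent over
$\La$, then no completion is needed: $\DEF(E)$ is represented by a
semi-free DG algebra $S$ with a universal family (Theorem
\ref{algebraic}). For perfect families on a smooth proper variety $S$
has finitely many generators in each degree. This one algebra
represents the deformations of the family and of each of its members.

Two restrictions remain: the test algebras are non-positive and $E$ is
bounded. See [ELO1, Section 11] for what goes wrong with unbounded
objects.

\subsection{}
Statement a) is a criterion of the kind introduced by Schlessinger
[Sch]; for commutative derived versions see [Lu4] and [GV]. Its inputs
are standard: square-zero extensions, and Milnor patching as in [Lu4,
Section 16.2]. Pridham [Pr] develops this obstruction theory for
noncommutative moduli functors over any ground ring and approximates
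such functors by stacky DG algebras. The difficulty specific to a
general $\La$ is that $\La$ has derivations, so a fiber product of
thickenings need not surject onto $\La$. The injectivity of $\kappa^1$
is what overcomes this.

For commutative $\La$, underived thickenings of families of sheaves by
central extensions were studied by Kapranov [Kap], Toda [Tod], and
Dyer and Polishchuk [DP]. The formula in b) is a double centralizer in
the sense of Dwyer, Greenlees and Iyengar [DGI]. The proof of c)
starts from a matrix representation algebra like those of [BKR] and
takes a slice transversal to the orbit.

\subsection{}
Part 1 collects facts about thickenings, towers and semi-free
algebras. Part 2 defines the functors and sets up their obstruction
theory, treating deformations and co-deformations together. The three
theorems are proved in Part 3.

\part{Preliminaries on DG algebras}

\section{Thickenings}

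Throughout, $k$ is a commutative ring and $\La$ is an ordinary
$k$-algebra. DG algebras and DG modules are regarded as objects of the
$\infty$-categories obtained by inverting quasi-isomorphisms [Lu2].
Tensor products, fiber products and limits are derived unless we say
otherwise. As in [LO], $\cB^0$ is the opposite of $\cB$, $D(\cB)$
consists of right DG modules, and $\RHom_{\cB^0}$ refers to right
modules. The symbols $D^{\leq m}$ and $D^{\geq m}$ indicate the
degrees in which cohomology may be nonzero. A DG algebra is {\it
non-positive} if it lies in $D^{\leq0}$.

A module $N$ over a non-positive DG algebra is {\it pseudo-coherent}
if for every $j$ it receives a morphism from a perfect module with
cone in $D^{\leq -j}$. This property depends only on the truncations
$\tau_{\geq -m}N$, and it implies that the top cohomology of $N$ is
finitely generated. Over an ordinary ring it means that $N$ is
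quasi-isomorphic to a bounded above complex of finitely generated free
modules.

A {\it bimodule} without further qualification is an ordinary
$k$-central $\La$-bimodule. Fix a nonempty class $\cI$ of bimodules
closed under sub-bimodules and quotients. The main examples are the
class $\cI_{all}$ of all bimodules and, for right noetherian $\La$,
the class $\cI_f$ of bimodules which are finitely generated on the
right.

\begin{defi}
An augmented DG algebra is a non-positive DG algebra $S$ with a
morphism $\epsilon:S\to\La$ which is surjective on $H^0$. Let
$\overline S$ be the fiber of $\epsilon$ and put
$J_S=H^0(\overline S)=\Ker(H^0S\to\La)$. We call $S$ a thickening if
the graded $H^0S$-bimodule $\bigoplus_iH^i(\overline S)$ has a finite
filtration whose subquotients are shifts of bimodules in $\cI$.
\end{defi}

For a thickening the ideal $J_S$ is nilpotent. If $\La=k$ is a field
and $\cI=\cI_f$, every non-positive artinian DG algebra is a
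thickening. For $I\in\cI$ and $n\geq0$ we denote by $\La_n(I)$ the
trivial square-zero extension $\La\oplus I[n]$. We have
\begin{equation}\label{loop}
\La_n(I)=\La\times_{\La_{n+1}(I)}\La .
\end{equation}

\begin{lemma}\label{thick}
a) Let $R_1\to R_0\leftarrow R_2$ be morphisms of thickenings over
$\La$, with $H^0R_1\to H^0R_0$ surjective. Then
$R=R_1\times_{R_0}R_2$ is a thickening.

b) Every thickening is obtained from $\La$ by finitely many steps
$R'\mapsto R'\times_{\La_{n+1}(I)}\La$ with $I\in\cI$ and $n\geq0$.
\end{lemma}

\begin{proof}
a) The fiber of $R\to R_2$ is that of $R_1\to R_0$, so it lies in
$D^{\leq0}$. Hence $R$ is augmented. The filtration is provided by the
cohomology sequence of the triangle
$\overline R\to\overline R_1\oplus\overline R_2\to\overline R_0$.

b) Let $-n$ be the lowest degree with $H^{-n}(\overline R)\neq0$, and
let $I\in\cI$ be the first nonzero step of the filtration of this
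bimodule. Choose a model of $R$ concentrated in degrees $[-n,0]$. Then
$I\subset R^{-n}$ is a DG ideal annihilated by $\Ker\epsilon$. The
cone $R'=R\oplus I[n+1]$ of its inclusion is a DG algebra
quasi-isomorphic to $R/I$. The map $\epsilon\oplus\id$ is a surjective
homomorphism $R'\to\La_{n+1}(I)$, and the preimage of $\La$ is $R$.
Since $R/I$ has a shorter filtration, we conclude by induction.
\end{proof}

\section{A few lemmas}

A {\it tower} is an inverse system indexed by the natural numbers. We
abbreviate the Mittag-Leffler condition to ML.

\begin{lemma}\label{ghost}
Let $\{S_n\}$ be a tower of non-positive DG algebras and $\{Q_n\}$ a
tower of modules over it. Assume that the cohomology of the $Q_n$ lies
in a fixed finite interval and is pro-zero. Then for each $n$ the map
$Q_m\to Q_n$ vanishes in $D(S_m)$ for $m\gg n$.
\end{lemma}

\begin{proof}
It suffices to show that a composition of $l$ morphisms, each zero on
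cohomology, between modules with cohomology in degrees $[b,b+l-1]$ is
zero. By induction on $l$, the composition of the first $l-1$ of them
vanishes on $\tau_{>b}$. So it factors through $H^b[-b]$ of its
target, and the last morphism kills this.
\end{proof}

\begin{lemma}\label{ML}
Let $\{S_n\}$ be a tower of thickenings, put $J_n=J_{S_n}$, and assume
that $\{J_n/J_n^2\}$ is ML. Let $\{N_n\}$ be a tower of ordinary right
$H^0S_n$-modules.

a) If $\{N_n/N_nJ_n\}$ is ML, then so are $\{N_n\}$ and $\{N_nJ_n\}$.

b) If $\{N_n/N_nJ_n\}$ is pro-zero, then so is $\{N_n\}$.
\end{lemma}

\begin{proof}
The module $N_nJ_n^c/N_nJ_n^{c+1}$ is a quotient of the ordinary
tensor product over $\La$ of $N_n/N_nJ_n$ and $c$ copies of
$J_n/J_n^2$. Condition ML is preserved by tensor products, quotients
and extensions. So in case a) the tower $\{N_n/N_nJ_n^c\}_n$ is ML for
every $c$. Given $n$, take $c$ with $J_n^c=0$; it follows that the
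images of the $N_m$ in $N_n$ stabilize. The same applies to
$\{N_nJ_n\}$, since $\{N_nJ_n/N_nJ_n^2\}$ is ML. In case b) the towers
$\{N_n/N_nJ_n^c\}_n$ are pro-zero, and we conclude in the same way.
\end{proof}

We recall the following from [TV, Section 2]. A DG algebra is {\it
homotopically finitely presented} if it is a retract of a semi-free DG
algebra with finitely many generators. A DG category is {\it of finite
type} if it is Morita equivalent to such a DG algebra. In that case
the endomorphism DG algebra of every compact generator is
homotopically finitely presented. Smooth and proper DG categories are
of finite type.

\begin{lemma}\label{cells}
A homotopically finitely presented DG algebra $A$ has a semi-free
model which, for every $m$, has finitely many generators of degree
$\geq -m$.
\end{lemma}

\begin{proof}
Let $A$ be a retract of a finitely generated semi-free $A'$. Then $A$
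is the colimit of a diagram with value $A'$, indexed by a simplicial
set with one nondegenerate simplex in each dimension [Lu1, Section
4.4.5]. The $n$-th step of the skeletal filtration of this colimit is
a pushout of $A'\otimes\partial\Delta^n\to A'\otimes\Delta^n$, where
we tensor DG algebras with spaces. Tensoring with a space commutes
with colimits and with the free algebra functor. Hence this morphism
attaches one generator of degree $d-n$ for each generator of $A'$ of
degree $d$.
\end{proof}

\part{Deformation functors}

\section{The deformation and co-deformation functors of a family}

\subsection{Families}
Fix a small DG category $\cA$. For a non-positive DG algebra $R$ and a
right $R$-module $N$ we put
$$\begin{array}{lll}
\cD_R=D(R^0\otimes\cA), & N\odot_RM=N\otimes_RM &
\text{for deformations},\\
\cD_R=D(R\otimes\cA)^{op}, & N\odot_RM=\RHom_{R^0}(N,M) &
\text{for co-deformations}.
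\end{array}$$
Objects of $\cD_R$ are {\it families over} $R$. Arrows, shifts and
limits of families are always taken in $\cD_R$. With this convention
the two cases have the same formal properties. The operation $\odot$
is exact in each variable, unital and associative. An
$R'$-$R$-bimodule gives a functor $\cD_R\to\cD_{R'}$. For a morphism
$R\to R'$ the functor $R'\odot_R(\cdot)$ is left adjoint to the
restriction of scalars.

Let $c:Ob\,\cA\to\bbZ$ be a function. A family $M$ is {\it
$c$-connective} if $M(a)\in D^{\leq-c(a)}$ for all $a$ (for
co-deformations, $M(a)\in D^{\geq c(a)}$). It is {\it bounded} if it
is $c$-connective for some $c$. The $c$-connective families are closed
under extensions and colimits, and the limit of a tower of them is
$(c-1)$-connective. If $M$ is $c$-connective and $N\in D^{\leq-j}$,
then $N\odot_RM$ is $(c+j)$-connective.

From now on $E\in\cD_\La$ is a bounded family.

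\begin{defi}
For an augmented DG algebra $R$ let $X(R)$ be the space of pairs
$(M,\sigma)$, where $M\in\cD_R$ and $\sigma:\La\odot_RM\to E$ is an
isomorphism. In the two cases above $X$ is denoted $\DEF(E)$ and
$\coDEF(E)$. In both cases we call the points of $X(R)$ deformations.
\end{defi}

\begin{lemma}\label{nak}
Let $R$ be a thickening and $M\in\cD_R$. If $\La\odot_RM$ is
$c$-connective, then so is $M$. In particular $\La\odot_R(\cdot)$
detects isomorphisms.
\end{lemma}

\begin{proof}
The right $R$-module $R$ is a finite extension of modules $N[j]$ with
$j\geq0$ and $N$ an ordinary $\La$-module. For these we have
$N\odot_RM=N\odot_\La(\La\odot_RM)$.
\end{proof}

\subsection{1-morphisms}
For augmented DG algebras $S$ and $R$ let
$h_S(R)=1\text{-}\Hom(S,R)$ be the space of pairs $(N,\theta)$, where
$N$ is a DG $R$-$S$-bimodule and $\theta:\La\otimes_RN\to\La$ is an
isomorphism of $\La$-$S$-bimodules. These are the colimit preserving
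$k$-linear functors $D(R)\to D(S)$ under $D(\La)$ [Lu2, Section
4.8.4]. So they are the morphisms of an $\infty$-category, and $X$ is
a functor on it, with $N$ acting by $N\odot_S(\cdot)$. We denote by
$\cN$ the full subcategory of thickenings.

Notice that $h_S$ is itself a deformation functor, namely that of the
family $\La$ of right $S$-modules. Everything we prove about $X$
therefore applies to $h_S$. A deformation $M\in X(S)$ defines a
morphism $h_S\to X$, $N\mapsto N\odot_SM$. We call $M$ {\it universal}
if this morphism is an equivalence on $\cN$.

\begin{lemma}\label{strict}
Let $S$ be augmented and $R$ a thickening. Every 1-morphism from $S$
to $R$ is isomorphic to the bimodule $R$ given by a morphism of DG
algebras $\phi:S\to R$ over $\La$. The map $H^0\phi$ is unique up to
conjugation by $1+J_R$.
\end{lemma}

\begin{proof}
By Lemma \ref{nak} we have $N\in D^{\leq0}$, so $\theta^{-1}(1)$ lifts
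to $H^0N$. By the same lemma the resulting map of left modules
$R\to N$ is an isomorphism. The right action of $S$ becomes a morphism
$\phi:S\to\REnd_R(R)^0=R$, and $\theta$ becomes the identity of $\La$.
Since $\theta$ is $S$-linear, $\phi$ is a morphism over $\La$. An
isomorphism between two 1-morphisms of this form acts on $H^0R$ as
right multiplication by an element of $1+J_R$, which gives the last
assertion.
\end{proof}

\begin{remark}\label{groupoid}
The groupoids of [LO] are defined in the same way, but with homotopy
categories in place of $\cD_R$ and $\cD_\La$. If $\Ext^{-1}(E,E)=0$,
the homotopy sequence of the fiber identifies such a groupoid with the
fundamental groupoid of $X(R)$. This always applies to $h_S$, and by
Lemma \ref{strict} the requirement $N\simeq R$ of [LO] is automatic.
Hence the equivalences proved below imply equivalences of the
2-functors of [LO].
\end{remark}

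\section{Obstruction theory}

\begin{prop}\label{patch}
In the situation of Lemma \ref{thick} a) we have
$X(R)=X(R_1)\times_{X(R_0)}X(R_2)$.
\end{prop}

\begin{proof}
The functor $\Phi:\cD_R\to\cD_{R_1}\times_{\cD_{R_0}}\cD_{R_2}$ has
the right adjoint $\Psi(M_1,M_0,M_2)=M_1\times_{M_0}M_2$. The unit is
an isomorphism because $\odot$ is exact. Both functors preserve
boundedness.

Let $(N_1,N_0,N_2)$ be the cone of the counit on a bounded triple. It
is bounded and is killed by $\Psi$. Therefore
$$N_2\simeq\Cone(N_1\to N_0)=\Cone(R_1\to R_0)\odot_{R_1}N_1 ,$$
where $\Cone(R_1\to R_0)\in D^{\leq-1}$. So if $N_1$ is
$c$-connective, then $N_2$ is $(c+1)$-connective. Hence so is
$\La\odot_{R_2}N_2=\La\odot_{R_1}N_1$, and so is $N_1$ by Lemma
\ref{nak}. It follows that the triple is zero.

Thus $\Phi$ is an equivalence on bounded objects. Deformations over
thickenings are bounded by Lemma \ref{nak}, so it remains to take
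fibers over $E$.
\end{proof}

For a DG $\La$-bimodule $I$ put
$$T_E(I)=\RHom_{\cD_\La}(E,I\odot_\La E).$$
For the functor $h_S$ this complex is
$$T_S(I)=\RHom_{\La\text{-}S}(\La,I)=\RHom_{\La\text{-}\La}(K_S,I),
\qquad K_S:=\La\otimes_S\La .$$
Given $M\in X(S)$, the functor $(\cdot)\odot_SM$ induces a morphism
$T_M:T_S(I)\to T_E(I)$. For $S=\La$ and $M=E$ this is the {\it
Kodaira--Spencer map}
$$\kappa:T_\La(I)\to T_E(I),\qquad H^iT_\La(I)=HH^i(\La,I).$$
For any $M$ the composition $T_\La(I)\to T_S(I)\to T_E(I)$ equals
$\kappa$.

\begin{prop}\label{tangent}
For $I\in\cI$ and $n\geq0$ there is an equivalence
$X(\La_n(I))\simeq\Map(E,I[n+1]\odot_\La E)$ which takes the trivial
deformation to zero. In particular
$$\pi_iX(\La_n(I))=H^{n+1-i}T_E(I).$$
Under these equivalences the morphism $h_S\to X$ defined by $M$ is
induced by $T_M$.
\end{prop}

\begin{proof}
By (\ref{loop}) and Proposition \ref{patch}, $X(\La_n(I))$ is the
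space of automorphisms of the trivial deformation over
$\La_{n+1}(I)$. An endomorphism lifting $\id_E$ is invertible by Lemma
\ref{nak}. So by adjunction this space is the fiber over $\id_E$ of
the projection
$$\Map(E,E\oplus I[n+1]\odot_\La E)\to\Map(E,E).$$
The last assertion holds because $(\cdot)\odot_SM$ commutes with
extension and restriction of scalars.
\end{proof}

\begin{cor}\label{universal}
A deformation $M\in X(S)$ is universal if and only if
$T_M:T_S(I)\to T_E(I)$ is a quasi-isomorphism for all $I\in\cI$.
\end{cor}

\begin{proof}
By Proposition \ref{tangent} the condition says that $h_S\to X$ is an
equivalence on all $\La_n(I)$. Apply Lemma \ref{thick} b) and
Proposition \ref{patch}.
\end{proof}

\begin{defi}\label{simple}
The family $E$ is simple (with respect to $\cI$) if for each $I\in\cI$
the cone of $\kappa:T_\La(I)\to T_E(I)$ lies in $D^{\geq1}$.
Equivalently, $\kappa^i=H^i(\kappa)$ is bijective for $i\leq0$ and
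injective for $i=1$.
\end{defi}

If $\La=k$ is a field and $\cI=\cI_f$, this means that
$\Ext^{<0}(E,E)=0$ and $\Ext^0(E,E)=k$.

\begin{lemma}\label{KS}
For an augmented DG algebra $S$ we have $K_S\in D^{\leq0}$,
$H^0K_S=\La$ and $H^{-1}K_S=J_S/J_S^2$. The cone of
$T_\La(I)\to T_S(I)$ lies in $D^{\geq1}$ for every bimodule $I$.
\end{lemma}

\begin{proof}
The first assertions follow from the triangle
$\overline S\otimes_S\La\to\La\to K_S$. They show that the fiber of
the multiplication $K_S\to\La$ lies in $D^{\leq-1}$, which gives the
last one.
\end{proof}

\part{Pro-representability}

\section{Pro-representability theorem}

We call $X$ {\it pro-representable} if its restriction to $\cN$ is a
filtered colimit of functors $h_S$ with $S\in\cN$. If $\cI$ is not
essentially small, the index category is allowed to be large.

\begin{theo}\label{main}
Let $k$ be a commutative ring, $\La$ a $k$-algebra and $E$ a bounded
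family over $\La$. The functor $\DEF(E)$ (resp. $\coDEF(E)$) is
pro-representable if and only if $E$ is simple.
\end{theo}

\begin{proof}
Suppose that $X=\varinjlim h_{S_\alpha}$. By Proposition
\ref{tangent} we have $H^iT_E(I)=\varinjlim H^iT_{S_\alpha}(I)$,
compatibly with the maps from $HH^i(\La,I)$. So $E$ is simple by Lemma
\ref{KS}.

Conversely, let $E$ be simple. Let $\cX\to\cN$ be the left fibration
classified by $X$. Its objects are pairs $A=(S,M)$ with $M\in X(S)$.
For $B=(R,\xi)$ the space $\Map(A,B)$ is the fiber of $h_S(R)\to X(R)$
over $\xi$. The functor $X$ is the colimit of the $h_S$ over
$\cX^{op}$, so we must show that $\cX^{op}$ is filtered. To {\it
refine} $A$ will mean to compose with a morphism $A'\to A$.

The object $O=(\La,E)$ is final. By Proposition \ref{patch} for $X$
and for all $h_S$, a diagram $B_1\to B_0\leftarrow B_2$ lying over a
diagram as in Lemma \ref{thick} a) has a fiber product in $\cX$.
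Moreover every object over $R_1\times_{R_0}R_2$ is such a fiber
product.

Let $B_n(I)$ be $\La_n(I)$ with the trivial deformation. The space
$\Map(A,B_n(I))$ is pointed by the {\it trivial} morphism
$A\to O\to B_n(I)$. By Proposition \ref{tangent},
\begin{equation}\label{pi}
\pi_i\Map(A,B_n(I))=H^{n+1-i}F_A(I),
\end{equation}
where $F_A(I)$ is the fiber of $T_M$. It is also the fiber of the map
between the cones of $T_\La(I)\to T_S(I)$ and $T_\La(I)\to T_E(I)$.
Both cones lie in $D^{\geq1}$, and the first is zero for $A=O$. Hence
\begin{equation}\label{vanish}
F_A(I)\in D^{\geq1},\qquad F_O(I)\in D^{\geq2}.
\end{equation}

\medskip

\noindent{\bf Every morphism $y:A\to B_n(I)$ becomes trivial after
refining $A$.} By Lemma \ref{strict} we may assume that $y$ lies over
a morphism of DG algebras $\phi:S\to\La_n(I)$. If $H^0\phi$ is
surjective, then $A'=A\times_{B_n(I)}O$ exists and is the required
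refinement. This covers the case $n\geq1$.

Let $n=0$. Then $\phi=(\epsilon,\delta)$ for a derivation
$\delta:H^0S\to I$. The restriction of $\delta$ to $J_S$ is a map of
bimodules. Let $I_0$ be its image and put $I_1=I/I_0$. The composition
$S\to\La_0(I_1)$ factors through $\La$. Since $\cX\to\cN$ is a left
fibration, the composition $A\to B_0(I_1)$ factors through $O$. The
space $\Map(O,B_0(I_1))$ is connected by (\ref{pi}) and
(\ref{vanish}), so this composition is trivial. Therefore $y$ factors
through a morphism
$$y_0:A\to B_0(I)\times_{B_0(I_1)}O=B_0(I_0).$$

Let $y_0$ lie over $\phi_0=(\epsilon,\delta_0)$. As maps to
$\La_0(I)$, $\phi_0$ and $\phi$ are conjugate by an element of $1+I$
(Lemma \ref{strict}). Such a conjugation fixes $I$ pointwise, so
$\delta_0(J_S)=\delta(J_S)=I_0$. Thus $H^0\phi_0$ is surjective, and
the previous case applies to $y_0$.

\medskip

Call $B\in\cX$ {\it effaceable} if, for every $A$ and every finite CW
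complex $Z$, each map $Z\to\Map(A,B)$ extends to the cone $CZ$ after
refining $A$. We allow $Z=\emptyset$, in which case $CZ$ is a point.

\medskip

\noindent{\bf The objects $B_n(I)$ are effaceable.} For $i>n$ we have
$\pi_i\Map(A,B_n(I))=0$ by (\ref{pi}) and (\ref{vanish}). For
$i\leq n$, (\ref{loop}) identifies this set with
$\pi_0\Map(A,B_{n-i}(I))$, functorially in $A$. So each element of
each $\pi_i$ is killed by a refinement. A map from $Z$ can then be
contracted to the base point one cell at a time.

\medskip

\noindent{\bf All objects are effaceable.} By Lemma \ref{thick} b) and
induction we may assume that $B=B'\times_{B_{n+1}(I)}O$ with $B'$
effaceable. Let $f:Z\to\Map(A,B)$ be given. After refining $A$, the
induced map to $\Map(A,B')$ extends to $CZ$. The obstruction to
lifting this extension to an extension of $f$ is a pointed map from
the unreduced suspension of $Z$ to $\Map(A,B_{n+1}(I))$. By the
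previous step a further refinement makes it null-homotopic.

\medskip

The case $Z=\emptyset$ shows that any two objects of $\cX$ have a
common refinement. The case of spheres shows that every map
$S^m\to\Map(A,B)$ becomes null-homotopic after refining $A$. For a
nonempty $\infty$-category these two properties mean that its opposite
is filtered [Lu1, Definition 5.3.1.1 and Proposition 5.3.1.13].
\end{proof}

\section{Representability by a complete DG algebra}

In this section either $\cI=\cI_{all}$, or $\La$ is right noetherian
and $\cI=\cI_f$. Let $D^b_\cI$ be the homotopy category of DG
$\La$-bimodules with bounded cohomology lying in $\cI$.

\begin{defi}
The family $E$ is locally finite if there is a DG $\La$-bimodule $K$,
pseudo-coherent as a right module, and an isomorphism of functors
$H^0T_E(I)\simeq\Hom(K,I)$ on $D^b_\cI$.
\end{defi}

\begin{theo}\label{complete}
For a bounded family $E$ the following are equivalent.

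a) $E$ is simple and locally finite.

b) There exist an augmented DG algebra $\hat S$, over which $\La$ is a
pseudo-coherent right module, and a universal deformation
$\hat M\in X(\hat S)$.

In this case $X\simeq h_{\hat S}$ on $\cN$, and $\hat S$ can be chosen
to be the limit of a tower of thickenings.
\end{theo}

For a single object this takes the following form. Given
$E\in D(\cA)$, let $\cC$ be its endomorphism DG algebra in $\cD_k$.
Thus $\cC=\REnd(E)$ for deformations and $\cC=\REnd(E)^0$ for
co-deformations. If $H^{<0}\cC=0$, the morphism
$\tau_{\leq0}\cC\to\cC$ makes $E$ a family over $\La=H^0\cC$.

\begin{cor}\label{object}
Let $E\in D(\cA)$ be bounded, with $H^{<0}\cC=0$ and $\La=H^0\cC$
semisimple. Take $\cI=\cI_f$.

a) The functor $X$ is pro-representable.

b) If every $H^i\cC$ is a finitely generated left $\La$-module, then
there is a universal deformation over a DG algebra $\hat S$ with
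$\hat S^0\simeq\REnd_{\cC}(\La)$. Here $\La$ stands for a left DG
$\cC$-module whose only cohomology is $\La$ in degree zero.
\end{cor}

\begin{proof}[Proof of Theorem \ref{complete}]
If b) holds, then a) holds with $K=K_{\hat S}$, by Corollary
\ref{universal} and Lemma \ref{KS}. Assume a).

\medskip

\noindent{\bf A countable tower.} Let $\cT_m=D^b_\cI\cap D^{\geq-m}$.
For a thickening $S$ the cohomology of $K_S$ lies in $\cI$. Indeed,
for $\cI=\cI_f$ the ring $H^0S$ is right noetherian and the $H^iS$ are
finitely generated, so $\La$ is pseudo-coherent over $S$. Thus the
functors $H^0T_E$ and $H^0T_S$ on $\cT_m$ are represented by the
objects $\tau_{\geq-m}K$ and $\tau_{\geq-m}K_S$ of $\cT_m$.

By the proof of Theorem \ref{main}, Proposition \ref{tangent} and the
five lemma, $H^0T_E$ is the filtered colimit of the $H^0T_S$ over
$\cX^{op}$. So the universal element of $H^0T_E|_{\cT_m}$ lifts to
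some $(S,M)$. For this pair and all its refinements the map
$H^0T_S\to H^0T_E$ is split surjective on $\cT_m$. Its kernel is a
direct summand of a representable functor. Hence it is generated by
one element, and is killed by a further refinement.

We can therefore choose a tower $(S_n,M_n)$ in $\cX$ such that, on
$\cT_n$, the map $H^0T_{S_n}\to H^0T_E$ is split surjective and its
kernel dies in $H^0T_{S_{n+1}}$. Then
\begin{equation}\label{tower}
\varinjlim T_{S_n}(I)=T_E(I),\qquad I\in D^b_\cI .
\end{equation}
By Lemma \ref{strict} we may assume that $\{S_n\}$ is a tower of DG
algebras over $\La$. Put $J_n=J_{S_n}$, $K_n=K_{S_n}$ and
$K'=\varprojlim K_n$.

By (\ref{tower}) the pro-object $\{\tau_{\geq-m}K_n\}$ of $\cT_m$ is
isomorphic to $\tau_{\geq-m}K$. So the towers $\{H^iK_n\}$ are
essentially constant, and the maps $H^iK'\to\{H^iK_n\}$ are
pro-isomorphisms. It follows that
$\tau_{\geq-m}K'\simeq\tau_{\geq-m}K$ for all $m$. Hence $K'$ is
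pseudo-coherent as a right $\La$-module.

\medskip

\noindent{\bf The DG algebra $\hat S$.} Put $\hat S=\varprojlim S_n$.
The tower $\{J_n/J_n^2\}=\{H^{-1}K_n\}$ is ML, so Lemma \ref{ML}
applies. It shows that $\{H^0S_n\}$ and $\{J_n\}$ are ML. Hence
$\hat S$ is non-positive and $H^0\hat S\to\La$ is surjective.

\medskip

\noindent{\bf A resolution of $\La$.} We claim that for each $j\geq0$
there are a perfect right $\hat S$-module $P\in D^{\leq0}$ and a
morphism $P\to\La$ such that the tower
$$Q_n=\Cone(P\otimes_{\hat S}S_n\to\La)$$
has pro-zero cohomology in degrees $>-j$. For $j=0$ take $P=0$.

Suppose that $P$ has been found for $j$. Put
$$Q=\Cone(P\to\La),\qquad L=\Cone(P\otimes_{\hat S}\La\to K'),\qquad
N_n=H^{-j}Q_n.$$
Since $P$ is perfect, $Q=\varprojlim Q_n$. So $Q\in D^{\leq-j+1}$, and
$H^{-j}Q$ surjects onto $\varprojlim N_n$. The right $\La$-module $L$
is pseudo-coherent, and the maps
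$$H^iL\to\{H^i(Q_n\otimes_{S_n}\La)\}$$
are pro-isomorphisms. Apply Lemma \ref{ghost} to $\{\tau_{>-j}Q_n\}$.
It shows that the tower on the right is pro-zero for $i>-j$ and
pro-isomorphic to $\{N_n/N_nJ_n\}$ for $i=-j$. Thus $L\in D^{\leq-j}$,
and $\{N_n/N_nJ_n\}$ is pro-isomorphic to the finitely generated
module $H^{-j}L$.

By Lemma \ref{ML} a) the tower $\{N_nJ_n\}$ is ML. So
$\varprojlim N_n$ surjects onto $\varprojlim N_n/N_nJ_n=H^{-j}L$. Lift
a finite set of generators to $H^{-j}Q$. This gives a morphism
$\hat S^r[j]\to Q$. Let $Q'$ be its cone and $P'$ the fiber of
$\La\to Q'$. Then $P'$ is an extension of $\hat S^r[j]$ by $P$, and
the corresponding tower is $Q'_n=\Cone(S_n^r[j]\to Q_n)$. Its
cohomology in degrees $>-j$ is unchanged. In degree $-j$ it is the
cokernel of $(H^0S_n)^r\to N_n$, which is pro-zero by Lemma \ref{ML}
b). This proves the claim.

Since $Q\in D^{\leq-j+1}$ and $j$ is arbitrary, $\La$ is
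pseudo-coherent over $\hat S$. The cone of $K_{\hat S}\to K'$ is the
cone of $Q\otimes_{\hat S}\La\to L$, so it lies in $D^{\leq-j}$ for
every $j$. Hence $K_{\hat S}=K'$, and the cones of $K_{\hat S}\to K_n$
have pro-zero cohomology. Lemma \ref{ghost}, applied to truncations of
these cones, gives for $I\in\cI$
\begin{equation}\label{cont}
\varinjlim T_{S_n}(I)=T_{\hat S}(I),\qquad
\varinjlim\RHom_{S_n^0}(\La,\La)=\RHom_{\hat S^0}(\La,\La).
\end{equation}

\medskip

\noindent{\bf The universal deformation.} Put
$\hat M=\varprojlim M_n\in\cD_{\hat S}$ and consider the morphism
$$\sigma:\La\odot_{\hat S}\hat M\to
\varprojlim(\La\odot_{S_n}M_n)=E.$$
For $P$ as above we have
$P\odot_{\hat S}\hat M=\varprojlim(P\otimes_{\hat S}S_n)\odot_{S_n}M_n$.
So the cone of $\sigma$ is the cone of
$$Q\odot_{\hat S}\hat M\to\varprojlim(Q_n\odot_{S_n}M_n).$$
Let $E$ be $c$-connective. Then so are the $M_n$, and $\hat M$ is
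$(c-1)$-connective. Hence the source is $(c+j-2)$-connective. In the
target we may replace $Q_n$ by $\tau_{\leq-j}Q_n$ (Lemma \ref{ghost}),
so the target is $(c+j-1)$-connective. Since $j$ is arbitrary,
$\sigma$ is an isomorphism.

Thus $\hat M\in X(\hat S)$, and $S_n\odot_{\hat S}\hat M=M_n$ by Lemma
\ref{nak}. Therefore $T_{M_n}$ is the composition of
$T_{S_n}\to T_{\hat S}$ with $T_{\hat M}$. By (\ref{tower}) and
(\ref{cont}), $T_{\hat M}$ is a quasi-isomorphism. Hence $\hat M$ is
universal by Corollary \ref{universal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{object}]
An object $I\in D^b_\cI$ is perfect as a right $\La$-module, so
$$T_E(I)=\RHom_{\La\text{-}\La}(\La,I\otimes_\La\cC).$$
The map $\kappa$ is induced by $\La\to\cC$, whose cone lies in
$D^{\geq1}$. As $\La$ is semisimple, it follows that $E$ is simple.
This proves a).

In case b) let $\cC^\vee=\RHom_\La(\cC,\La)$ be the dual of the left
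$\La$-module $\cC$. It is a DG bimodule, pseudo-coherent on the right,
and $I\otimes_\La\cC=\RHom_{\La^0}(\cC^\vee,I)$. Hence
$T_E(I)=\RHom_{\La\text{-}\La}(\cC^\vee,I)$ and $E$ is locally finite.
Take $\hat S=\varprojlim S_n$ and $\hat M$ as constructed above.

The functor $(\cdot)\odot_{\hat S}\hat M$ gives a morphism of DG
algebras $\cC'=\RHom_{\hat S^0}(\La,\La)\to\cC$. The cohomology of
$\cC'$ satisfies the same conditions as that of $\cC$. By
universality, the cone of $\cC^\vee\to\cC'^\vee$ is killed by
$\RHom_{\La\text{-}\La}(\cdot,I)$ for all $I\in\cI_f$. If this cone
were nonzero, its top cohomology would be an $I$ for which this fails.
So $\cC'\simeq\cC$, and $\La$ is a $\cC$-$\hat S$-bimodule.

For $N\in D(\hat S)$ consider the biduality map
$$N\to\RHom_\cC(\RHom_{\hat S^0}(N,\La),\La).$$
It is an isomorphism for $N=\La$. It is also one for $N=S_n$, because
$S_n$ lies in the thick subcategory of $D(S_n)$ generated by $\La$.
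For the same reason (\ref{cont}) gives
$$\varinjlim_n\RHom_{\hat S^0}(S_n,\La)=
\varinjlim_{m\geq n}\RHom_{S_m^0}(S_n,\La)=
\varinjlim_n\RHom_{S_n^0}(S_n,\La)=\La .$$
So the biduality map for $\hat S$ is the limit of those for the $S_n$.
This map is the action map $\hat S^0\to\REnd_\cC(\La)$, which is
therefore a quasi-isomorphism.
\end{proof}

\begin{remark}
Let $\La=k$ be a field and $\cC$ nonnegative and connected. For degree
reasons the only strictly unital $A_\infty$-module structure on $k$ is
the one given by the augmentation. So $\hat S$ is the dual bar
construction [LO, Lemma 13.8]. In view of Remark \ref{groupoid} we
recover [LO, Theorems 14.13, 14.14].
\end{remark}

\begin{example}
Let $k=\bbZ$ and $\cA=\bbZ[G]$ for a finite group $G$. Let $E$ be a
finite $\bbF_p[G]$-module whose endomorphism ring is a field.
Corollary \ref{object} gives its derived noncommutative deformation
ring in mixed characteristic, with a universal deformation. For
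trivial $G$ and $E=\bbF_p$ this ring is $\bbZ_p$.
\end{example}

\section{Representability without completion}

In this section $X=\DEF(E)$ and $\cI=\cI_{all}$.

\begin{theo}\label{algebraic}
Let $E$ be a simple family such that each $E(a)$ is a pseudo-coherent
left $\La$-module.

a) There is a universal deformation $M$ over a semi-free augmented DG
algebra $S$ with generators in degrees $\leq0$.

b) For every quotient ring $\La'$ of $\La$, $M$ is also a universal
deformation of the family $\La'\otimes_\La E$.

c) Assume that $\cA$ is of finite type, that the $k$-algebra $\La$ is
finitely generated, and that each $E(a)$ is perfect. Then one can
choose $S$ with finitely many generators in each degree, and with each
$M(a)$ perfect over $S$.
\end{theo}

\begin{proof}
Replace $\cA^0$ by a semi-free DG category $\cB$, with generating
arrows $x:a\to b$. Since $\cB$ is cofibrant, every quasi-functor out
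of it is given by a DG functor [To]. So we may assume that $E$ is a DG
functor on $\cB$ with values $E(a)=\La\otimes V_a$. Here $V_a$ is a
bounded above graded free $k$-module of finite rank in each degree.
Choose homogeneous bases.

\medskip

\noindent{\bf The DG algebra of matrix entries.} Consider generic
matrices for operators $\partial_a:V_a\to V_a$ of degree $1$ and
$\rho(x):V_a\to V_b$ of degree $\bar x$. For an operator of degree
$e$, give the entry from a basis vector $v$ to a basis vector $w$ the
degree $\bar v+e-\bar w$. Let $\Sigma_m$ be the set of entries of
degree $m$. Let $S_0$ be the free graded algebra on
$\bigcup_{m\leq0}\Sigma_m$, and set the entries of positive degree
equal to zero. For each operator and each $v$ only finitely many
entries remain.

We obtain $S_0$-linear maps $\rho(x)$ between the modules
$M_0(a)=S_0\otimes V_a$, and we extend $\rho$ multiplicatively to
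$\cB$. For a derivation $d$ of $S_0$ of degree one put
$\nabla(sv)=ds\cdot v+(-1)^{\bar s}s\,\partial_av$. There is a unique
$d$ such that
\begin{equation}\label{MC}
\nabla^2v=0,\qquad [\nabla,\rho(x)]v=\rho(dx)v\qquad(v\in V_a).
\end{equation}
Indeed, the coefficients of these equations correspond to the entries.
For an entry of degree $\leq0$ the equation prescribes its
differential. For the other entries the coefficient has positive
degree and vanishes.

By (\ref{MC}) we have $\nabla^2=d^2\otimes1$, and this operator
commutes with $\nabla$ and with all $\rho(x)$. Evaluating on basis
vectors gives $d^2=0$. The matrices of $E$ define a morphism
$S_0\to\La$. Each $M_0(a)$ is semi-free, and $\La\otimes_{S_0}M_0=E$.

Choose a set $Y$ with a map to $\La$ whose image generates $\La$. Let
$S_1$ be obtained from $S_0$ by freely adjoining closed variables
$y\in Y$ of degree zero. Then $S_1$ is augmented and
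$M_1=S_1\otimes_{S_0}M_0$ lies in $X(S_1)$.

\medskip

\noindent{\bf The map $T_{M_1}$.} The standard two-term resolution of
the diagonal bimodule of $\cB$ computes $T_E(I)$ by a complex $C(I)$.
An element of $C^n(I)$ consists of maps $V_a\to I\otimes V_a$ of
degree $n$ for all objects $a$, and maps $V_a\to I\otimes V_b$ of
degree $\bar x+n-1$ for all generators $x$. Thus
$$C^n(I)=I^{\Sigma_{1-n}}.$$
Such an element is a variation of the matrices of $E$ with
coefficients in $I[n-1]$. The differential is the linearization of the
expressions $\partial_a^2$ and $[\partial,\rho(x)]-\rho(dx)$. The
class of a cocycle is that of the extension of $E$ by
$I[n-1]\otimes_\La E$ defined by the varied matrices.

In the same way $T_{S_1}(I)$ has $I$ in degree $0$, and in degree
$n\geq1$ it has the derivations $S_1\to I$ of degree $n-1$. By
(\ref{MC}) it is the complex
$$I\to C^1(I)\oplus I^Y\to C^2(I)\to C^3(I)\to\cdots$$
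Up to the choice of signs, the first map sends $i$ to the inner
derivation $(d(i\cdot\id),([i,y])_y)$, where $i\cdot\id\in C^0(I)$ is
the scalar matrix. The other maps are those of $C(I)$.

A closed derivation defines a $\La$-$S_1$-bimodule $\La\oplus I[n-1]$.
Tensoring it with $M_1$ gives the extension with the correspondingly
varied matrices. So in degrees $n\geq1$ the map $H^nT_{M_1}$ is
induced by the projection to $C^n(I)$. It is therefore bijective for
$n\geq2$, and surjective for $n=1$ with kernel
$$W(I)=\big(dC^0(I)\oplus I^Y\big)/\{\text{inner derivations}\}.$$
For $n\leq0$ it is bijective, since both sides equal $HH^n(\La,I)$. It
remains to remove $W(I)$.

\medskip

\noindent{\bf The functor $W$ is represented by a free bimodule.}
Consider the sequence
\begin{equation}\label{W}
\cdots\to C^{-2}(I)\to C^{-1}(I)\oplus I\stackrel{u}{\to}
C^0(I)\oplus I^Y\stackrel{p}{\to} W(I)\to0,
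\end{equation}
where $u(c,i)=(dc+i\cdot\id,([i,y])_y)$ and $p(c,w)=(dc,w)$. We check
that it is exact.

An element of $\Ker p$ can be changed by some $u(0,i)$ into $(c,0)$
with $dc=0$. Since $\kappa^0$ is surjective, $c=dc'+i'\cdot\id$ with
$i'$ central, so $(c,0)=u(c',i')$. If $u(c,i)=0$, then $i$ commutes
with $Y$, hence is central, and $\kappa^0(i)=0$. So $i=0$ and $dc=0$.
Exactness here and further to the left now follows from
$H^{<0}C(I)=0$.

The terms of (\ref{W}) other than $W(I)$ have the form $\Hom(L^j,I)$
for a complex $L^0\to L^1\to\cdots$ of ordinary free bimodules. Let
$G^j$ be the cokernel of $L^{j-1}\to L^j$, $j\geq1$. Exactness for
$I=G^j$ shows that $G^j\to L^{j+1}$ is a split monomorphism. Hence the
$G^j$ are projective, and with $Q=\Ker(L^0\to L^1)$ the sequence
\begin{equation}\label{Q}
0\to Q\to L^0\to L^1\to\cdots
\end{equation}
is split exact. Thus $Q$ is projective and $W(I)=\Hom(Q,I)$.

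Adding to $Y$ a variable which maps to $0\in\La$ adds a free summand
of rank one to $Q$. By the Eilenberg swindle we may therefore assume
that $Q$ is free, with a basis indexed by a set $\Theta$.

\medskip

\noindent{\bf The slice.} Put $J=J_{S_1}$. Inner derivations vanish on
$J$, so restriction gives a natural map $W(I)\to\Hom(J/J^2,I)$. A
class in its kernel comes from $HH^1(\La,I)$ and is killed by
$\kappa^1$, hence is zero. So this map is injective for all $I$, and
it is induced by a surjection $J/J^2\to Q$.

Choose elements $f_t\in\Ker(S_1\to\La)$, $t\in\Theta$, of degree zero
which lift the basis of $Q$. Then $\delta\mapsto(\delta f_t)_t$ is an
isomorphism $W(I)\to I^\Theta$. Put
$$S=S_1\langle z_t,\ t\in\Theta\rangle,\qquad dz_t=f_t,\qquad
M=S\otimes_{S_1}M_1 .$$
There is an exact sequence of complexes
$$0\to I^\Theta[-2]\to T_S(I)\to T_{S_1}(I)\to0 .$$
Its connecting map $H^1T_{S_1}(I)\to I^\Theta$ is
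$\delta\mapsto\pm(\delta f_t)_t$. So $H^nT_S(I)=H^nT_{S_1}(I)$ for
$n\neq1$, and $H^1T_S(I)$ is a complement to $W(I)$ in
$H^1T_{S_1}(I)$. Hence $T_M$ is a quasi-isomorphism, and a) follows
from Corollary \ref{universal}.

\medskip

\noindent{\bf Quotients.} Let $I$ be a $\La'$-bimodule. By adjunction
$T_{\La'\otimes_\La E}(I)=T_E(I)$. Likewise $T_S(I)$ is the same for
the two augmentations $S\to\La$ and $S\to\La'$. So b) follows from
Corollary \ref{universal}.

\medskip

\noindent{\bf Finite generation.} In case c) let $G$ be a compact
generator of $D(\cA)$. Replace $\cA$ by the Morita equivalent DG
algebra $\REnd(G\oplus G[-1])$. The underlying complex of $E$ becomes
$P\oplus P[1]$, where $P$ is a bounded complex of finitely generated
projective $\La$-modules. Choose a finitely generated graded module
$P'$ with $P\oplus P'$ free in each degree, and add the cone of
$\id_{P'}$. This shows that the single module $V_a$ may be taken of
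finite rank.

Choose $\cB$ as in Lemma \ref{cells}, and choose $Y$ finite. Then each
$\Sigma_m$ is finite, and $\Sigma_m$ is empty for $m\gg0$. So
(\ref{Q}) is a finite sequence of finitely generated bimodules, and
$Q$ is stably free. Hence finitely many new variables make $Q$ free,
and $\Theta$ can be taken finite. Finally, $M=S\otimes V_a$ is perfect
over $S$.
\end{proof}

\begin{example}
Let $k$ be an algebraically closed field, $Z$ a smooth proper variety,
$U=\Spec\La$ an affine scheme of finite type, and $E$ a perfect
complex on $U\times Z$. Then $T_E(I)=\RHom(K,I)$, where $K$ is the
perfect complex on $U\times U$ dual to the direct image of
$E^\vee\boxtimes_ZE$. The family is simple if and only if the fiber of
$K\to\La$ lies in $D^{\leq-1}$. By the Nakayama lemma this can be
tested on one-dimensional bimodules. For these $\kappa$ is the map
$\RHom_\La(k_x,k_y)\to\RHom(E_x,E_y)$, where $x,y\in U$ are closed
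points. So $E$ is simple if and only if

a) $\Ext^{<0}(E_x,E_y)=0$ for all $x,y$;

b) $\Hom(E_x,E_x)=k$, and $\Hom(E_x,E_y)=0$ for $x\neq y$;

c) the classical Kodaira--Spencer maps $T_xU\to\Ext^1(E_x,E_x)$ are
injective.

This holds for the universal family over any affine open subset of a
fine moduli space of stable sheaves, which may be singular or
nonreduced. Theorem \ref{algebraic} then gives one DG algebra
$S\to\La$, with finitely many generators in each degree, and a perfect
family over it. They represent $\DEF(E)$ and, through the
augmentations $S\to k_x$, all the functors $\DEF(E_x)$.
\end{example}

\begin{thebibliography}{ELO2}

\bibitem[BB]{BB} A.~Bodzenta, A.~Bondal, Categorifying non-commutative
deformations, arXiv:2004.03084.

\bibitem[BKR]{BKR} Yu.~Berest, G.~Khachatryan, A.~Ramadoss, Derived
representation schemes and cyclic homology, Adv. Math. 245 (2013).

\bibitem[Bo]{Bo} M.~Booth, The derived deformation theory of a point,
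arXiv:2009.01590.

\bibitem[DGI]{DGI} W.~Dwyer, J.~Greenlees, S.~Iyengar, Duality in
algebra and topology, Adv. Math. 200 (2006).

\bibitem[DP]{DP} B.~Dyer, A.~Polishchuk, NC-smooth algebroid
thickenings for families of vector bundles and quiver representations,
Compos. Math. 155 (2019).

\bibitem[ELO1]{ELO1} A.~Efimov, V.~Lunts, D.~Orlov, Deformation theory
of objects in homotopy and derived categories I: general theory,
arXiv:math/0702838.

\bibitem[ELO2]{ELO2} A.~Efimov, V.~Lunts, D.~Orlov, Deformation theory
of objects in homotopy and derived categories II: pro-representability
of the deformation functor, arXiv:math/0702839.

\bibitem[GV]{GV} S.~Galatius, A.~Venkatesh, Derived Galois deformation
rings, Adv. Math. 327 (2018).

\bibitem[HK]{HK} Z.~Hua, B.~Keller, Cluster categories and rational
curves, Geom. Topol. 28 (2024).

\bibitem[Kap]{Kap} M.~Kapranov, Noncommutative geometry based on
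commutator expansions, J. Reine Angew. Math. 505 (1998).

\bibitem[Kaw]{Kaw} Y.~Kawamata, On multi-pointed non-commutative
deformations and Calabi--Yau threefolds, Compos. Math. 154 (2018).

\bibitem[La]{La} O.~A.~Laudal, Noncommutative deformations of modules,
Homology Homotopy Appl. 4 (2002).

\bibitem[LO]{LO} V.~Lunts, D.~Orlov, DG deformation theory of objects
in homotopy and derived categories I, arXiv:math/0605095.

\bibitem[Lu1]{Lu1} J.~Lurie, Higher topos theory, Ann. of Math.
Studies 170, 2009.

\bibitem[Lu2]{Lu2} J.~Lurie, Higher algebra, 2017.

\bibitem[Lu3]{Lu3} J.~Lurie, Derived algebraic geometry X: formal
moduli problems, 2011.

\bibitem[Lu4]{Lu4} J.~Lurie, Spectral algebraic geometry, 2018.

\bibitem[Pr]{Pr} J.~P.~Pridham, Non-commutative derived moduli
prestacks, arXiv:2008.11684.

\bibitem[Sch]{Sch} M.~Schlessinger, Functors of Artin rings, Trans.
Amer. Math. Soc. 130 (1968).

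\bibitem[To]{To} B.~To\"en, The homotopy theory of dg-categories and
derived Morita theory, Invent. Math. 167 (2007).

\bibitem[Tod]{Tod} Y.~Toda, Non-commutative thickening of moduli
spaces of stable sheaves, Compos. Math. 153 (2017).

\bibitem[TV]{TV} B.~To\"en, M.~Vaqui\'e, Moduli of objects in
dg-categories, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).

\bibitem[WE]{WE} C.~Wang-Erickson, Presentations of non-commutative
deformation rings via $A_\infty$-algebras and applications to
deformations of Galois representations and pseudorepresentations,
arXiv:1809.02484.

\end{thebibliography}

\end{document}
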